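\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\bg}{\bar g}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Codimension four singularities with bounded scalar curvature]{Codimension four singularities of local Ricci flows with bounded scalar curvature in every dimension $n\ge5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge5$ we construct a smooth noncollapsed Ricci flow on an open manifold whose scalar curvature tends uniformly to zero at a finite time, while the full curvature blows up along a set of codimension exactly four in the limit space. The limit is a piece of the flat orbifold $\RR^{n-4}\times\RR^4/\{\pm1\}$. The $L^2$ norm of the curvature tends to a positive constant, and the $L^p$ norm diverges for every $p>2$.

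Thus the codimension in Bamler's partial regularity theorem and the exponent in the $L^2$ estimate of Huang and Zhang are both attained by a single flow at its first singular time. The flows are incomplete. They show that neither result can be improved by a local argument, and they leave the closed case open. The proof combines a slowly varying family of Eguchi--Hanson metrics with a fundamental solution of the heat equation that is supported in a thin time strip.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two numbers govern the degeneration of noncollapsed manifolds with bounded Ricci curvature. The singular set of a limit has codimension at least four, by Cheeger and Naber \cite{CN}, and the curvature tensor is bounded in $L^2$, by Jiang and Naber \cite{JN}. Both are sharp, as one sees by scaling down the Eguchi--Hanson factor in $\RR^{n-4}\times T^*S^2$.

The same numbers appear for closed Ricci flows with bounded scalar curvature and bounded entropy. Simon \cite{Si} and Bamler and Zhang \cite{BZ} proved an $L^2$ curvature bound in dimension four. Bamler \cite{B18} proved in all dimensions that the singular set has codimension at least four and that the curvature is bounded in $L^p$ for $p<2$. Huang and Zhang \cite{HZ} recently obtained the exponent $2$ for $n\le7$.

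These estimates are sharp for \emph{sequences} of flows, because Ricci-flat metrics are static solutions. In such a sequence the small scale is already present in the initial data. It is much less clear what one smooth flow can do at its first singular time, and the known results suggest a smaller singular set. In dimension four, a closed flow with bounded scalar curvature does not become singular at all \cite{O2}. In higher dimensions singularities can occur \cite{O1}, but Buzano and Di Matteo \cite{BD} showed that the singular points which are well behaved in their sense have codimension at least eight. We therefore ask:
\textit{Can a smooth Ricci flow with bounded scalar curvature create a singular set of codimension four in finite time, and concentrate $L^2$ curvature on it?}

We show that this happens for local flows in every dimension above four. Let $\omega_k$ be the volume of the unit ball in $\RR^k$.

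\begin{theorem}\label{thm:main}
Let $n\ge5$, let $U=(-\frac32,\frac32)\times T^*S^2\times\RR^{n-5}$, and let $\Sigma\subset U$ be the subset defined by the zero section of $T^*S^2$. There are constants $T_0,c,\mathrm v>0$, a point $x_0\in\Sigma$ and a smooth Ricci flow $(U,g(t))_{t\in[-T_0,0)}$ such that each ball $B_t=B_{g(t)}(x_0,1)$ is relatively compact in $U$ and the following hold.
\begin{enumerate}
\item[$(a)$] \textbf{Scalar curvature and noncollapsing.} We have $|\R|\le e^{-c/|t|}$ on $U$, and $\Vol(B_{g(t)}(x,\varrho))\ge \mathrm v\varrho^n$ for $x\in B_t$ and $\varrho\le\frac1{10}$.
\item[$(b)$] \textbf{Codimension four limit.} As $t\uparrow0$, the balls $B_t$ converge in the Gromov--Hausdorff sense to the unit ball about the origin in $\RR^{n-4}\times\RR^4/\{\pm1\}$.
\item[$(c)$] \textbf{Exponential blow-up.} At every point of $\Sigma$,
\[
e^{c/|t|}\le|\Rm|\le e^{1/(c|t|)}.
\]
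\item[$(d)$] \textbf{Concentration of curvature.}
\[
\lim_{t\uparrow0}\int_{B_t}|\Rm|^2=48\pi^2\omega_{n-4},\qquad
\lim_{t\uparrow0}\int_{B_t}|\Rm|^p=\infty\quad\text{for all }p>2 .
\]
\end{enumerate}
\end{theorem}

Since the limit is flat, all of the $L^2$ curvature is lost at the singular time.

We emphasize the scope of the theorem. The flows are incomplete in the interval direction, so they are not counterexamples to any statement about closed flows. We do not decide whether a closed flow can behave in this way, and we do not address the question of \cite{HZ} about $L^2$ bounds for $n\ge8$. The theorem does show that any improvement of the codimension four or of the exponent two at a first singular time must use global information.

The mechanism is as follows. Eguchi--Hanson metrics are parametrized by a nonzero vector $\zeta\in\RR^3$, up to sign, whose length is proportional to the area of the zero section. If $\zeta$ depends slowly on an extra variable $y$ and on time, then to leading order the Ricci flow reduces to the heat equation $\zeta_t=\zeta_{yy}$. On a circle, backward uniqueness prevents a nonzero solution from vanishing identically at a later time. On an interval it does not. For $t<0$ the function
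\begin{equation}\label{eq:zeta0}
\zeta_0(y,t)=|t|^{-1/2}\exp\Big(\frac{(y-iA)^2}{4|t|}\Big)
\end{equation}
solves the heat equation, takes values in $\CC\setminus\{0\}\subset\RR^3\setminus\{0\}$, and tends to zero on $|y|<A$ as $t\uparrow0$. Solutions of this kind go back to Tychonoff \cite{Ty}. We realize $\zeta_0$ by an exact flow. In the next statement $\bg_\zeta$ is the fibered metric defined in Section \ref{sec:model}.

\begin{theorem}\label{thm:profile}
Let $A$ be large and then $T$ small, and put $\lambda=e^{-A^2/(4|t|)}$. There are a smooth function $\zeta(y,t)$ and a smooth tensor $h$ with
\[
|\zeta-\zeta_0|\le\lambda^{1.3},\qquad |h|\le\lambda^{0.8}
\]
such that $\bg_\zeta+h$ solves the Ricci flow up to diffeomorphisms on $(-2,2)\times T^*S^2\times[-T/2,0)$.
\end{theorem}

The main difficulty is the speed of the decay. An error made at time $t$ is far larger than the bubble will be at time $t/10$, and the heat equation preserves a trace of it until time $0$. Errors must therefore be removed, not only estimated. We remove them with the fundamental solution of Jones \cite{Jo}, which vanishes identically after a short time $\delta$. Its size is $e^{C/\delta}$, which is an arbitrarily small power of $\lambda^{-1}$ if $\delta$ is a fixed fraction of $|t|$ and $A$ is large.

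Eguchi--Hanson bubbles occur in four-dimensional Ricci flow in the work of Brendle and Kapouleas \cite{BK} and of Deruelle and Ozuch \cite{DO} at infinite time, and in the work of Appleton \cite{Ap} at finite time. Stolarski \cite{St} constructed singularities modeled on Ricci-flat cones in high dimensions. The closed examples of \cite{O1} have bounded scalar curvature in sufficiently high dimension, with power-law blow-up in one fixed dimension. We use the Eguchi--Hanson computations of \cite{Biq,BK}. Slowly varying ALE fibers are familiar from special holonomy \cite{JK,Sz}, and our splitting of the correction into an inner and an outer part follows \cite{CDM}.

\subsection*{Outline of this paper}
Section 2 collects facts about the Eguchi--Hanson metric and the heat equation. Section 3 defines the model metrics and computes their error. Section 4 proves the linear estimates. Section 5 solves the nonlinear problem and proves Theorem \ref{thm:profile}. Section 6 estimates the scalar curvature and proves Theorem \ref{thm:main}.

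\subsection*{Declaration on the use of AI}
This paper was written by an AI system.

\section{Preliminaries}

We write $\Delta_L=\nabla^*\nabla+(\text{curvature terms})$ for the Lichnerowicz Laplacian, and $\Delta=-\nabla^*\nabla$.

\subsection{The Eguchi--Hanson metric}
We follow the conventions of \cite[Section 2]{BK}. On $\RR^4\setminus\{0\}$ let $r=|x|$, let $\alpha_1,\alpha_2,\alpha_3$ be the standard invariant coframe of $S^3$, and let $V_1,V_2,V_3$ be the dual rotation fields. Let $X=T^*S^2$ be the blow-up of $\CC^2/\{\pm1\}$ at the origin. For $\rho>0$ put $\sigma=(\rho^2+r^4)^{1/4}$. The Eguchi--Hanson metric $e_\rho$ on $X$ has the orthonormal coframe
\[
f^0=\frac r\sigma\,dr,\qquad f^1=\frac{r^2}\sigma\,\alpha_1,\qquad f^2=\sigma\alpha_2,\qquad f^3=\sigma\alpha_3 .
\]
It is Ricci-flat, and its volume form $dV$ is the Euclidean one for every $\rho$. Moreover
\begin{equation}\label{eq:EHcurv}
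|\Rm(e_\rho)|^2=384\rho^4\sigma^{-12},\qquad\int_X|\Rm(e_\rho)|^2\,dV=48\pi^2 .
\end{equation}
From $\Delta\sigma^\gamma=\gamma\sigma^{\gamma-2}\big(4+(\gamma-2)r^4\sigma^{-4}\big)$ we get
\begin{equation}\label{eq:sigma}
\Delta_{e_\rho}\sigma^{-1}\le-\sigma^{-3},\qquad\Delta_{e_\rho}\sigma\ge3\sigma^{-1}.
\end{equation}
We often use that $\int_X\sigma^{-a}\,dV=C_a\rho^{2-a/2}$ for $a>4$.

The vector field $Z=r^2\sigma^{-2}V_2$ is dual to $r^2\alpha_2$, which is the real part of the canonical holomorphic one-form of $T^*S^2$. Hence $Z$ is smooth on $X$. It is divergence free and tangent to the level sets of $r$. Define
\begin{align*}
k_1&=\partial_\rho e_\rho=\rho\sigma^{-4}\big(-(f^0)^2-(f^1)^2+(f^2)^2+(f^3)^2\big),\\
k_2&=(2\rho)^{-1}\Lie_Ze_\rho=2\rho\sigma^{-4}(f^0f^2-f^1f^3),\\
k_3&=2\rho\sigma^{-4}(f^0f^3+f^1f^2),
\end{align*}
where products of one-forms are symmetric products. These tensors are trace free, divergence free and annihilated by $\Delta_L$ \cite[Proposition 2.1]{BK}. With $(\cdot,\cdot)$ the $L^2(X)$ inner product, $(k_i,k_j)=\pi^2\delta_{ij}$. As endomorphisms, $k_1$ and $k_2$ anticommute and have square $\rho^2\sigma^{-8}\,\mathrm{Id}$. In particular, any product of three of the tensors $k_1,k_2$ has trace zero.

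Let $G$ be the group generated by the copy of $SU(2)$ that fixes $r$ and the $\alpha_i$, and by $\exp(\frac\pi2V_2)$. It acts on $X$, preserves $e_\rho,Z,k_1,k_2$, and the last generator sends $k_3$ to $-k_3$. \emph{All unknown tensors in this paper are $G$-invariant.}

\begin{lemma}\label{lem:frame}
For $i,j\in\{1,2\}$ we have $(\partial_\rho k_i,k_j)=0$ and $(\Lie_Zk_i,k_i)=0$. Moreover $(\Lie_Zk_1,k_2)=-(\Lie_Zk_2,k_1)=2\pi^2$.
\end{lemma}

\begin{proof}
Differentiate $(k_i,k_j)=\pi^2\delta_{ij}$ in $\rho$ or along $Z$. The terms coming from the variation of the metric are traces of triple products, so they vanish. Hence both $(\partial_\rho k_i,k_j)$ and $(\Lie_Zk_i,k_j)$ are antisymmetric in $i,j$. In the coframe above $\partial_\rho k_1$ is diagonal and $k_2$ is off-diagonal, so the first matrix is zero.

Differentiating $2\rho k_2=\Lie_Ze_\rho$ in $\rho$ gives
\[
2k_2+2\rho\,\partial_\rho k_2=\Lie_Zk_1+\Lie_{\partial_\rho Z}e_\rho .
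\]
The last term is orthogonal to $k_2$, because $k_2$ is divergence free and $\partial_\rho Z=O(r^{-3})$. Pairing with $k_2$ gives $(\Lie_Zk_1,k_2)=2\pi^2$.
\end{proof}

On the product $\RR\times(X,e_1)$ write $\Delta_L=-\partial_y^2+L$. We use the following standard fact; see \cite{Biq,BK}.

\begin{lemma}\label{lem:kernel}
The operator $L$ is nonnegative on $L^2(X)$. Every solution of $L\varphi=0$ that lies in $L^2$ or is $O(\sigma^{-1})$ is a linear combination of $k_1,k_2,k_3$.
\end{lemma}

Indeed, $L=\nabla^*\nabla$ on the trace and on the components containing $dy$. On trace-free tensors of $X$, the hyperk\"ahler structure identifies $L$ with three copies of the Hodge Laplacian on anti-self-dual forms, whose decaying kernel is one-dimensional.

For a symmetric tensor $\varphi$ on $\RR\times X$ we define
\begin{equation}\label{eq:Pi}
w_i=\pi^{-2}(\varphi,k_i),\qquad\Pi\varphi=w_1k_1+w_2k_2 ,
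\end{equation}
where the inner product is taken over each fiber. The integrals converge if $\varphi=O(\sigma^{-1})$.

\begin{lemma}[Liouville theorem]\label{lem:liouville}
Let $\varphi$ be a $G$-invariant solution of $(\partial_t-\partial_y^2+L+\Pi)\varphi=0$ on $\RR\times(X,e_1)\times(-\infty,0]$ with $|\varphi|\le\sigma^{-1}$. Then $\varphi=0$.
\end{lemma}

\begin{proof}
Pairing with $k_i$ gives $(\partial_t-\partial_y^2+1)w_i=0$. Since $w_i$ is bounded and ancient, it vanishes, so $\Pi\varphi=0$.

By interior estimates at scale $\sigma$, the tensors $u=\partial_t\varphi$ and $u=\partial_y^2\varphi$ are $O(\sigma^{-3})$, and so are their derivatives. They are therefore uniformly bounded in $L^2(X)$. For $a>0$ let $v$ be the image of $u$ under the spectral projection of $L$ onto $[a,\infty)$. Then
\[
(\partial_t-\partial_y^2)\|v\|_{L^2(X)}^2\le-2a\|v\|_{L^2(X)}^2 ,
\]
so $v=0$. Thus $u\in\ker L$ on every fiber. Since $u$ is $G$-invariant and $\Pi u=0$, Lemma \ref{lem:kernel} gives $u=0$. It follows that $L\varphi=0$, and the same lemma gives $\varphi=0$.
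\end{proof}

\subsection{A fundamental solution supported in a strip}
Let $K_d$ be the heat kernel of $\RR^d$. We use the following bound for the cost of null controls \cite{FZ}. Let $I'\subset I$ be nonempty bounded open intervals. There is $C$ such that for each $\delta\in(0,1]$ and $u_0\in L^2(I)$ there is $v$, supported in $I'\times(0,\delta)$ and with $\|v\|_{L^2}\le e^{C/\delta}\|u_0\|_{L^2}$, for which the Dirichlet solution of $u_t-u_{yy}=v$, $u(0)=u_0$, satisfies $u(\delta)=0$.

This gives a quantitative local form of the theorem of Jones \cite{Jo}.

\begin{lemma}\label{lem:jones}
There is $C_0$ with the following property. For each $\delta\in(0,1]$ there is a fundamental solution $F_\delta$ of $\partial_t-\partial_y^2$ on $(-10,10)\times\RR$ such that $F_\delta=K_1$ for $t\le\delta/2$, $F_\delta=0$ for $t\ge\delta$, and $|F_\delta|\le e^{C_0/\delta}$ for $t\ge\delta/2$.
\end{lemma}

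\begin{proof}
Take $I=(-12,12)$ and $I'=(11,12)$. Steer $K_1(\cdot,\delta/2)|_I$ to zero during the time interval $[\delta/2,\delta]$. Extend the solution by $K_1$ to earlier times and by zero to later times. The result solves the heat equation weakly on $(-11,11)\times(0,\infty)$, and its $L^2(I)$ norm is at most $e^{C/\delta}$ for $t\ge\delta/4$. Interior estimates at scale $\sqrt\delta$ give the pointwise bound.
\end{proof}

The product $F_\delta(y,t)K_4(x,t)$ is then a fundamental solution in five space dimensions, and it also vanishes for $t\ge\delta$.

\section{Model metrics}\label{sec:model}

\subsection{Parameters}
We fix a small number $\nu>0$, then a large $A$, and then a small $T$. The H\"older exponent is $\alpha=\nu$, and all H\"older spaces are parabolic. For $t\in[-T,0)$ put
\[
\tau=-t,\qquad\lambda=e^{-A^2/(4\tau)},\qquad\ell=\tau/A,\qquad\text{so that}\quad\partial_t\lambda=-\tfrac14\ell^{-2}\lambda .
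\]
We use two kinds of inequality.
\begin{itemize}
\item $a\lesssim b$ means $a\le Cb$, where $C$ may depend on $\nu$ and $A$ but not on $T$ or on the function $\xi$ introduced below.
\item $a\preceq b$ means $a\le\lambda^{-C\nu}b$, where $C$ is an absolute constant.
\end{itemize}
For small $T$, constants and fixed powers of $\ell^{-1}$ are $\preceq1$. Only finitely many inequalities of the second kind occur. We take $\nu$ so small that in each of them $C\nu\le\frac1{100}$.

Choose a smooth function $p:\RR\to[-3,3]$, constant near $\pm\infty$, with $p(y)=y$ on $[-2,2]$. We extend $\zeta_0$ from $[-2,2]$ to $\RR$ by replacing $y$ with $p(y)$ in \eqref{eq:zeta0}. For large $A$,
\[
\lambda\le|\zeta_0|\le\tfrac12\lambda^{1-\nu},\qquad|\partial_y^i\partial_t^j\log\zeta_0|\lesssim\ell^{-i-2j}\quad(i+j\ge1).
\]
Let $I_t=[t-\ell^2,t]\cap[-T,0)$.

\begin{definition}
Let $\mathcal K$ be the set of functions $\xi:\RR\times[-T,0)\to\CC$ that vanish for $t\le-3T/4$ and satisfy, for all $t$,
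\[
\|\xi\|_{C^{2,\alpha}(\RR\times I_t)}\le\lambda(t)^{1.3},\qquad\|\xi\|_{C^{3,\alpha}(\RR\times I_t)}\le\lambda(t)^{0.8}.
\]
\end{definition}

For $\xi\in\mathcal K$ write
\[
\zeta=\zeta_0+\xi=\rho\,e^{2i\theta},
\]
using the branch $\log\zeta=\log\zeta_0+\log(1+\xi/\zeta_0)$. Then $\lambda/2\le\rho\le\lambda^{1-\nu}$ and
\begin{equation}\label{eq:slow}
|\partial_y\log\zeta|^2+|\partial_y^2\log\zeta|+|\partial_t\log\zeta|\lesssim\ell^{-2},
\end{equation}
with the corresponding H\"older bounds at scale $\ell$. At the next order,
\begin{equation}\label{eq:third}
\|\partial_y\log\zeta\|_{C^{2,\alpha}(\RR\times I_t)}+\|\partial_t\log\zeta\|_{C^{1,\alpha}(\RR\times I_t)}\preceq\lambda^{-0.2}.
\end{equation}

\subsection{The metric and its charts}
On $N=\RR\times X$ put
\[
D_y=\partial_y+\theta_yZ,\qquad D_t=\partial_t+\theta_tZ ,
\]
where $Z$, $\sigma$ and $k_i$ are evaluated at $\rho=\rho(y,t)$. The \emph{model metric} $\bg=\bg_\zeta$ restricts to $e_{\rho(y,t)}$ on each fiber and has $D_y$ as unit normal to the fibers. We extend $k_i$ to $N$ by requiring it to annihilate $D_y$, and define $\Pi$ by \eqref{eq:Pi}. The natural length scale is
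\[
s=\min(\sigma,\ell).
\]

Where $r>0$ we also use the coordinates $(y,\hat x,t)$, with $\hat x=\exp(-\theta V_2)x$. We call them \emph{inertial coordinates}. In them
\[
D_y=\partial_y+\theta_y(Z-V_2),\qquad D_t=\partial_t+\theta_t(Z-V_2).
\]
For $r\ge\sqrt\rho$ we have $Z-V_2=O(\rho^2r^{-3})$, and $e_\rho$ differs from the Euclidean metric by $O(\rho^2r^{-4})$.

About each spacetime point take a backward parabolic cylinder whose radius is a small fixed multiple of $s$. Use the original coordinates if $r\le2\sqrt\rho$ and inertial coordinates otherwise, and rescale parabolically by $s$. Let $|h|_{k,\alpha}$ denote the $C^{k,\alpha}$ norm of a tensor in this chart, normalized so that its leading term is comparable to $\sup|h|_{\bg}$.

\begin{lemma}\label{lem:charts}
The following hold uniformly for $\xi\in\mathcal K$.
\begin{enumerate}
\item[$(1)$] In each chart, $\bg$ and $\bg^{-1}$ are bounded in $C^{2,\alpha}$, and $D_t-\partial_t$ is bounded in $C^{1,\alpha}$. The functions $\lambda,\ell,\rho,\sigma$ vary by bounded factors.
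\item[$(2)$] If $r\ge\lambda^{1/10}$, then in these norms $\bg$ is within $\lambda$ of the flat metric and $D_t$ is within $\lambda$ of $\partial_t$.
\item[$(3)$] As $T\to0$, the parabolic rescalings by $\sqrt\rho$ about points with $\sigma/\sqrt\rho$ bounded converge locally in $C^2$ to $\RR\times(X,e_1)$, and $D_t\to\partial_t$ locally in $C^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fiber metrics depend only on $\zeta$, and are controlled by \eqref{eq:slow}. The remaining terms are $\theta_y$ and $\theta_t$ multiplied by $Z$ or by $Z-V_2$, according to the chart. In both cases this vector field has size $O(\rho^2\sigma^{-3})$. By \eqref{eq:slow} and \eqref{eq:third}, the rescaled norms of these terms are
\[
\preceq\rho^2\sigma^{-3}\big(1+s^2\lambda^{-0.2}\big).
\]
This is $\preceq\lambda^{1/2}$ everywhere, and it is $\preceq\lambda^{1.7}$ for $r\ge\lambda^{1/10}$. In the latter region we also have $\rho^2r^{-4}\preceq\lambda^{1.6}$. Finally $\sqrt\rho/\ell\to0$ as $T\to0$. The three claims follow.
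\end{proof}

\subsection{The error of the model}
For $z\in\CC$ put
\[
k[z]=\mathrm{Re}(e^{-2i\theta}z)\,k_1+\mathrm{Im}(e^{-2i\theta}z)\,k_2 .
\]

\begin{proposition}\label{prop:error}
We have
\begin{equation}\label{eq:error}
\Lie_{D_t}\bg+2\Ric(\bg)=k[\zeta_t-\zeta_{yy}]+E,
\end{equation}
where $\Pi E=0$ and $|E|_{0,\alpha}\preceq\lambda^{3/2}\sigma^{-3}$. Moreover,
\begin{align}
|\Lie_{D_t}\bg|&\lesssim\ell^{-2}\rho^2\sigma^{-4}+\ell^{-3}\rho^2\sigma^{-3},\label{eq:dtg}\\
|\Rm(\bg)-\Rm(e_\rho)|&\lesssim\ell^{-1}s^{-1}\rho^2\sigma^{-4}.\label{eq:curv}
\end{align}
\end{proposition}

\begin{proof}
Let a prime denote the Lie derivative along $D_y$ of a tensor on the fibers. Twice the second fundamental form of the fibers is
\[
B=e_\rho'=\rho_yk_1+2\rho\theta_yk_2=k[\zeta_y].
\]
It is trace free and divergence free. The Gauss, Codazzi and Riccati equations give \eqref{eq:curv} and
\[
2\Ric(\bg)=-B'+B\circ B-\tfrac12|B|^2dy^2 .
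\]

Write $a=a_1+ia_2=e^{-2i\theta}\zeta_y$, so that $B=a_1k_1+a_2k_2$ and $e^{-2i\theta}\zeta_{yy}=a_y+2i\theta_ya$. Then $S=B'-B\circ B-k[\zeta_{yy}]$ equals
\[
S=\sum_{i=1}^2a_i\big(\rho_y\partial_\rho k_i+\theta_y\Lie_Zk_i\big)+2\theta_y(a_2k_1-a_1k_2)-B\circ B .
\]
Since $B\circ B$ is a multiple of $e_\rho$, Lemma \ref{lem:frame} gives $\Pi S=0$. The tensor $S$ contains only first derivatives of $\zeta$, and $|S|_{0,\alpha}\lesssim\ell^{-2}\rho^2\sigma^{-4}$. The term $|B|^2dy^2$ satisfies the same bound.

On the fibers, $\Lie_{D_t}\bg$ equals $k[\zeta_t]$. Its $(D_y,D_y)$ component vanishes. Its mixed component is minus the dual of the vertical vector field
\[
[D_t,D_y]=(\theta_y\rho_t-\theta_t\rho_y)\,\partial_\rho Z ,
\]
whose $C^{0,\alpha}$ norm is $\lesssim\ell^{-3}\rho^2\sigma^{-3}$. This proves \eqref{eq:dtg}. The tensor $E$ is the sum of this mixed component, $-S$ and $-\frac12|B|^2dy^2$. Hence $\Pi E=0$, and the bound for $E$ follows from $\sigma\ge\sqrt\rho$.
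\end{proof}

\section{Linear estimates}

Put $\beta=1.4$. We consider $G$-invariant symmetric tensors on $N\times[-T,0)$ that vanish for $t\le-3T/4$, with the norms
\[
\|\varphi\|=\sup\lambda^{-\beta}\sigma\,|\varphi|_{2,\alpha},\qquad
\|f\|_*=\sup\lambda^{-\beta}\sigma s^2\,|f|_{0,\alpha}.
\]

\subsection{A damped operator}
Define
\[
P=\Lie_{D_t}+\Delta_L+\ell^{-2}+\rho^{-1}\Pi ,
\]
where $\Delta_L$ is taken with respect to $\bg$. The term $\ell^{-2}$ makes solutions decay as fast as the weight. The term $\rho^{-1}\Pi$ removes the kernel on the fibers. Both are artificial, and both will be cancelled in Section \ref{sec:nonlinear}.

\begin{proposition}\label{prop:linear}
Let $T$ be small and $\xi\in\mathcal K$. If $\|f\|_*<\infty$, then $P\varphi=f$ has a unique solution with $\|\varphi\|<\infty$, and $\|\varphi\|\lesssim\|f\|_*$.
\end{proposition}

\begin{proof}
Fix $t_1<0$. On $[-T,t_1]$ the geometry is bounded, and $\rho^{-1}\Pi$ is a bounded operator of order zero on the weighted spaces. Standard parabolic theory gives a unique solution of finite norm on this interval. It suffices to bound it independently of $t_1$.

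Let $M=\sup_{t\le t_1}\lambda^{-\beta}\sigma|\varphi|$. Then $|w_i|\lesssim M\lambda^\beta\sqrt\rho$, and so
\begin{equation}\label{eq:Pibound}
|\rho^{-1}\Pi\varphi|\lesssim M\,\frac{\sqrt\rho}{\sigma}\,\lambda^\beta\sigma^{-3}.
\end{equation}

\emph{Step 1: reduction to the supremum norm.}
By \eqref{eq:Pibound} and interior $L^p$ estimates,
\[
\lambda^{-\beta}\sigma|\varphi|_{1,\alpha}\lesssim M+\|f\|_* .
\]
Hence $w_i$ is H\"older continuous at scale $\sqrt\rho$. Measuring its seminorm at scale $s$ costs a factor at most $(\sigma/\sqrt\rho)^\alpha$, which is absorbed by the factor $\sqrt\rho/\sigma$ in \eqref{eq:Pibound}. Thus $\|\rho^{-1}\Pi\varphi\|_*\lesssim M+\|f\|_*$. Schauder estimates give $\|\varphi\|\lesssim M+\|f\|_*$.

\emph{Step 2: the region far from the zero section.}
The fibers are minimal and $D_yr=D_tr=0$. By \eqref{eq:slow}, the $y$ and $t$ derivatives of $\sigma^{-1}$ contribute only $O(\rho\ell^{-2}\sigma^{-3})$ to $(D_t-\Delta)\sigma^{-1}$. Since $\beta<2$, \eqref{eq:sigma} gives
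\[
(D_t-\Delta+\ell^{-2})(\lambda^\beta\sigma^{-1})\ge\tfrac12\lambda^\beta\sigma^{-1}s^{-2}.
\]
By \eqref{eq:EHcurv}, \eqref{eq:dtg} and \eqref{eq:curv}, we have $|\Rm(\bg)|+|\Lie_{D_t}\bg|\lesssim(\sqrt\rho/\sigma)s^{-2}$. Kato's inequality and \eqref{eq:Pibound} then give, in the weak sense,
\[
(D_t-\Delta+\ell^{-2})|\varphi|\lesssim\Big(\|f\|_*+M\frac{\sqrt\rho}\sigma\Big)\lambda^\beta\sigma^{-1}s^{-2}.
\]
Let $M_\Lambda$ be the supremum of $\lambda^{-\beta}\sigma|\varphi|$ over $\{\sigma\le\Lambda\sqrt\rho,\ t\le t_1\}$. The maximum principle on the complement gives $M\le M_\Lambda+C(\|f\|_*+M/\Lambda)$. We fix $\Lambda$ so large that
\[
M\le2M_\Lambda+C\|f\|_* .
\]

\emph{Step 3: blow-up.}
Suppose that $M\lesssim\|f\|_*$ fails. Then there are $T_j\to0$, $\xi_j\in\mathcal K$ and solutions $\varphi_j$ with $M=1$ and $\|f_j\|_*\to0$. By Step 2 there are points with $\sigma\le\Lambda\sqrt\rho$ at which $\lambda^{-\beta}\sigma|\varphi_j|\ge\frac14$. These points have $t\ge-3T_j/4$.

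Rescale by $\sqrt\rho$ about these points, and normalize $\varphi_j$ by the value of $\lambda^\beta/\sqrt\rho$ there. By Step 1 and Lemma \ref{lem:charts}, a subsequence converges to a nonzero tensor on $\RR\times(X,e_1)\times(-\infty,0]$ bounded by $\sigma^{-1}$. The term $\ell^{-2}$ disappears in the limit, and the term $\Pi$ converges by dominated convergence. This contradicts Lemma \ref{lem:liouville}.
\end{proof}

\subsection{Solving the heat equation with fast decay}
Fix a cutoff $\eta(y)$ supported in $(-3,3)$ and equal to $1$ on $[-2,2]$. For $2^{-j}\le|t'|<2^{-j+1}$ let $\delta(t')=\nu2^{-j}$. For functions on $\RR\times[-T,0)$ define
\[
(J_1f)(y,t)=\eta(y)\iint F_{\delta(t')}(y-y',t-t')\,\eta(y')f(y',t')\,dy'\,dt' .
\]
For functions on $\RR\times\RR^4\times[-T,0)$ define $J_5$ in the same way, with the kernel $F_{\delta(t')}K_4$. Let $\Delta_0$ be the flat Laplacian. Then
\begin{equation}\label{eq:Jsolves}
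(\partial_t-\Delta_0)J_df=f\qquad\text{for }|y|<2,\quad d=1,5 .
\end{equation}

Choose a cutoff $\chi$ depending on $r/\lambda^{1/10}$, equal to $0$ for $r\le\lambda^{1/10}$ and to $1$ for $r\ge2\lambda^{1/10}$. For a tensor $\varphi$ define
\[
\psi[\varphi]=J_5(\chi\ell^{-2}\varphi).
\]
Here we lift to $\RR\times\RR^4$ and apply $J_5$ to each component in inertial coordinates. The kernel is rotationally symmetric, so $\psi[\varphi]$ descends to the quotient and is $G$-invariant. Finally put
\[
\mathcal C\psi=(\Lie_{D_t}+\Delta_L)(\chi\psi)-\chi(\partial_t-\Delta_0)\psi .
\]

\begin{lemma}\label{lem:J}
Let $A$ be large, depending on $\nu$.
\begin{enumerate}
\item[$(1)$] Let $k\in\{0,1\}$ and $0\le\gamma\le2$. Suppose that $f$ vanishes for $t\le-3T/4$ and that $\|f\|_{C^{k,\alpha}(\RR\times I_t)}\preceq\lambda^\gamma$ for all $t$. Then $\|J_1f\|_{C^{k+2,\alpha}(\RR\times I_t)}\preceq\lambda^\gamma$.
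\item[$(2)$] The tensor $\psi=\psi[\varphi]$ satisfies
\[
|\chi\psi|_{2,\alpha}\preceq\|\varphi\|\,\lambda^\beta(1+r)^{-1},\qquad
|\mathcal C\psi|_{0,\alpha}\preceq\|\varphi\|\,\lambda^{\beta+0.1}\sigma^{-1}s^{-2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A time $t'$ contributes to $J_df$ at time $t$ only if $\tau\le|t'|\le\tau/(1-\nu)$. For such $t'$, and for $A^2\ge8C_0/\nu^2$,
\[
\lambda(t')\le\lambda(t)^{1-\nu},\qquad e^{C_0/\delta(t')}\le e^{2C_0/(\nu\tau)}\le\lambda(t)^{-\nu}.
\]
By Lemma \ref{lem:jones}, this proves the supremum bound in (1). Before it is multiplied by $\eta(y)$, the integral solves the heat equation with source $\eta f$ on $|y|<7$. Schauder estimates at scale $\ell$ complete the proof of (1).

For (2), we have $|\chi\ell^{-2}\varphi|\preceq\|\varphi\|\lambda^\beta r^{-1}$ and
\[
\int_{\RR^4}K_4(x-x',t)\,|x'|^{-1}dx'\le C\min(t^{-1/2},|x|^{-1}).
\]
The argument above gives $|\psi|\preceq\|\varphi\|\lambda^\beta(1+r)^{-1}$. Schauder estimates at scale $s$ give the same bound in $C^{2,\alpha}$ near the support of $\chi$.

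The tensor $\mathcal C\psi$ consists of two kinds of terms. Those containing a derivative of $\chi$ are $\preceq\|\varphi\|\lambda^\beta s^{-2}$, and they are supported where $\sigma\lesssim\lambda^{0.1}$. The others contain the deviation of $\bg$ or $D_t$ from the flat structure, so they gain a factor $\lambda$ by Lemma \ref{lem:charts}(2). Both satisfy the stated bound.
\end{proof}

\section{The nonlinear problem}\label{sec:nonlinear}

For $g=\bg+h$ let $W^k=g^{ij}\big(\Gamma(g)^k_{ij}-\Gamma(\bg)^k_{ij}\big)$ be the DeTurck vector field. We solve
\begin{equation}\label{eq:deturck}
\Lie_{D_t}g=-2\Ric(g)+\Lie_Wg .
\end{equation}
By \eqref{eq:error}, this is equivalent to
\begin{equation}\label{eq:h}
(\Lie_{D_t}+\Delta_L)h=-k[\zeta_t-\zeta_{yy}]-E+Q(h).
\end{equation}
Here $Q(h)=h*\nabla^2h+\nabla h*\nabla h+\Rm*h*h$, with coefficients depending smoothly on $h$. In particular $|Q(h)|_{0,\alpha}\lesssim s^{-2}|h|_{2,\alpha}^2$ for small $h$, with the corresponding estimate for differences.

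We look for $h$ in the form $h=\varphi+\chi\psi[\varphi]$. Let $\vartheta(t)$ be a cutoff at scale $T$, equal to $0$ for $t\le-3T/4$ and to $1$ for $t\ge-T/2$. Consider the system
\begin{align}
P\varphi&=(1-\chi^2)\ell^{-2}\varphi-\mathcal C\psi[\varphi]-\vartheta E+Q\big(\varphi+\chi\psi[\varphi]\big),\label{eq:sys1}\\
\xi&=J_1\Omega,\qquad\text{where }\ \Omega=e^{2i\theta}\rho^{-1}(w_1+iw_2),\label{eq:sys2}
\end{align}
and $w_1,w_2$ are the projections \eqref{eq:Pi} of $\varphi$.

\begin{lemma}\label{lem:reduction}
A solution of \eqref{eq:sys1} and \eqref{eq:sys2} solves \eqref{eq:h} for $|y|<2$ and $t\ge-T/2$.
\end{lemma}

\begin{proof}
In this region, \eqref{eq:Jsolves} and \eqref{eq:sys1} give
\begin{align*}
(\Lie_{D_t}+\Delta_L)(\chi\psi)&=\mathcal C\psi+\chi^2\ell^{-2}\varphi,\\
(\Lie_{D_t}+\Delta_L)\varphi&=-\chi^2\ell^{-2}\varphi-\mathcal C\psi-E+Q(h)-\rho^{-1}\Pi\varphi .
\end{align*}
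Since $\zeta_0$ solves the heat equation there, $\zeta_t-\zeta_{yy}=\Omega$. Hence $k[\zeta_t-\zeta_{yy}]=\rho^{-1}\Pi\varphi$. Adding the two equations gives \eqref{eq:h}.
\end{proof}

\begin{proposition}\label{prop:phi}
For each $\xi\in\mathcal K$, equation \eqref{eq:sys1} has a unique solution with $\|\varphi\|\le1$. The tensor $h=\varphi+\chi\psi[\varphi]$ satisfies
\begin{equation}\label{eq:hbound}
|h|_{2,\alpha}\preceq\lambda^{1.4}\sigma^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\|\varphi\|\le1$. Then \eqref{eq:hbound} holds by Lemma \ref{lem:J}. We compare the four terms on the right of \eqref{eq:sys1} with the weight $\lambda^\beta\sigma^{-1}s^{-2}$.
\begin{itemize}
\item The first is supported where $s\lesssim\lambda^{0.1}$, so it gains a factor $\preceq\lambda^{0.2}$.
\item The second gains $\preceq\lambda^{0.1}$, by Lemma \ref{lem:J}.
\item The third gains $\preceq\lambda^{0.1}$, by Proposition \ref{prop:error}.
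\item The fourth gains $\preceq\lambda^{1.4}\sigma^{-1}\lesssim\lambda^{0.9}$.
\end{itemize}
The same gains hold for differences, since the first two terms are linear and the third does not depend on $\varphi$. So the right side has norm and Lipschitz constant at most $\lambda(-T)^{0.05}$ on the unit ball. For small $T$, Proposition \ref{prop:linear} and the contraction principle apply.
\end{proof}

The bound $\|\varphi\|\le1$ gives only $|\Omega|\preceq\lambda^{0.9}$, which is larger than $\zeta$ itself. The identity $\Pi E=0$ gives the improvement we need.

\begin{proposition}\label{prop:Omega}
For the solution in Proposition \ref{prop:phi},
\[
\|\Omega\|_{C^{0,\alpha}(\RR\times I_t)}\preceq\lambda^{1.4},\qquad\|\Omega\|_{C^{1,\alpha}(\RR\times I_t)}\preceq\lambda^{0.9}.
\]
\end{proposition}

\begin{proof}
We first claim that
\begin{equation}\label{eq:weq}
\big|(\partial_t-\partial_y^2+\ell^{-2}+\rho^{-1})w_i\big|\preceq\lambda^{1.4}.
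\end{equation}
Both $D_y$ and $D_t$ preserve $dV$. Integrating by parts on the fibers therefore gives
\[
(\Delta_L\varphi,k_i)=-\partial_y^2(\varphi,k_i)+2\,\partial_y(\varphi,\nabla_{D_y}k_i)+(\varphi,\Delta_Lk_i).
\]
There are no boundary terms, since $|\varphi||k_i|=O(r^{-5})$.

The tensor $k_i$ is annihilated by the Lichnerowicz Laplacian of the fiber. Every remaining term of $\Delta_Lk_i$ contains a $y$ derivative of $\zeta$. By \eqref{eq:slow} and \eqref{eq:curv},
\[
|\nabla_{D_y}k_i|\lesssim\ell^{-1}\rho\sigma^{-4},\qquad
|\nabla_{D_y}\nabla_{D_y}k_i|+|\Delta_Lk_i|\lesssim\ell^{-1}s^{-1}\rho\sigma^{-4}.
\]
Since $|\varphi|+s|\nabla\varphi|\lesssim\lambda^\beta\sigma^{-1}$, the last two terms of the identity are
\[
\preceq\lambda^\beta\rho\int_X(\sigma^{-6}+\sigma^{-5})\,dV\lesssim\lambda^\beta .
\]
Similarly, \eqref{eq:slow} and \eqref{eq:dtg} give
\[
|\partial_t(\varphi,k_i)-(\Lie_{D_t}\varphi,k_i)|\preceq\lambda^\beta\rho\int_X\sigma^{-5}dV\lesssim\lambda^\beta .
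\]

It remains to pair the right side of \eqref{eq:sys1} with $k_i$. The first term contributes $\preceq\lambda^{1.9}$. The second is supported in $r\ge\lambda^{0.1}$ and contributes $\preceq\lambda^{2.2}$. The third contributes zero. The fourth contributes $\preceq\lambda^{2.8}\rho\int_X(\sigma^{-8}+\sigma^{-6})\,dV\preceq\lambda^{1.8}$. This proves \eqref{eq:weq}.

For $0\le\gamma\le4$ we have
\[
(\partial_t+\ell^{-2}+\rho^{-1})\lambda^\gamma\ge\rho^{-1}\lambda^\gamma\ge\lambda^{\gamma-1+\nu}.
\]
The maximum principle therefore gives $|w_i|\preceq\lambda^{2.4}$. Then $|(\partial_t-\partial_y^2)w_i|\preceq\lambda^{1.4}$. Interior estimates at scale $\sqrt\lambda$, together with $\alpha=\nu$, give
\[
\|w_i\|_{C^{0,\alpha}(\RR\times I_t)}\preceq\lambda^{2.4},\qquad\|w_i\|_{C^{1,\alpha}(\RR\times I_t)}\preceq\lambda^{1.9}.
\]
Finally, $e^{2i\theta}\rho^{-1}$ has $C^{1,\alpha}$ norm $\preceq\lambda^{-1}$.
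\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
For $\xi\in\mathcal K$ let $\varphi$ be given by Proposition \ref{prop:phi}, and put $\mathcal T\xi=J_1\Omega$. By Proposition \ref{prop:Omega} and Lemma \ref{lem:J}, the $C^{2,\alpha}$ and $C^{3,\alpha}$ norms of $\mathcal T\xi$ are $\preceq\lambda^{1.4}$ and $\preceq\lambda^{0.9}$. Also $\mathcal T\xi$ vanishes for $t\le-3T/4$. Hence $\mathcal T(\mathcal K)\subset\mathcal K$.

The set $\mathcal K$ is convex and compact for locally uniform convergence, and on $\mathcal K$ this implies local $C^3$ convergence. Suppose $\xi_j\to\xi$. Every subsequence of the solutions $\varphi_j$ has a further subsequence converging locally in $C^2$. The nonlocal terms converge by dominated convergence, so the limit solves \eqref{eq:sys1} for $\xi$ and lies in the unit ball. By uniqueness, $\varphi_j\to\varphi$. Dominated convergence then gives $\mathcal T\xi_j\to\mathcal T\xi$. By the Schauder--Tychonoff theorem, $\mathcal T$ has a fixed point.

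The solution is smooth. Indeed, suppose that on compact time intervals $\varphi\in C^{k,\alpha}$, with decay $\sigma^{-1}$, and $\xi\in C^{k+1,\alpha}$. Then $\Omega\in C^{k,\alpha}$, so $\xi\in C^{k+2,\alpha}$ and $\bg\in C^{k+1,\alpha}$. The tensor $\psi$ also gains regularity. Schauder theory for the quasilinear equation \eqref{eq:sys1} then gives $\varphi\in C^{k+1,\alpha}$ with the same decay.

By Lemma \ref{lem:reduction}, $g=\bg+h$ solves \eqref{eq:deturck} for $|y|<2$ and $t\ge-T/2$. Its pullback by the flow of $\theta_tZ-W$ is a Ricci flow. The stated bounds follow from $\xi\in\mathcal K$ and \eqref{eq:hbound}.
\end{proof}

\section{Proof of the main theorem}

Let $g=\bg+h$ be the solution just constructed. By \eqref{eq:hbound},
\begin{equation}\label{eq:W}
|h|\preceq\lambda^{0.9},\qquad|\nabla h|+|W|\preceq\lambda^{1.4}\sigma^{-1}s^{-1}\preceq\lambda^{0.4}.
\end{equation}
For $|y|<2$ and $t\ge-T/2$, equations \eqref{eq:deturck}, \eqref{eq:dtg} and \eqref{eq:hbound} give
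\begin{equation}\label{eq:ric}
|\Ric(g)|\preceq\lambda^{1.4}\sigma^{-1}s^{-2}.
\end{equation}
Near the zero section the right side is unbounded. We improve the estimate for the scalar curvature by using its evolution equation.

\begin{proposition}\label{prop:scalar}
For $|y|\le\frac74$ and $t\ge-T/4$ we have $|\R(g)|\le\lambda^{1/5}$.
\end{proposition}

\begin{proof}
Fix such a pair $(y_0,t_0)$. In this proof $\ell=\ell(t_0)$ and $\mu=\lambda(t_0)^{1/4}$. Where $\sigma\ge\ell$, the claim follows from \eqref{eq:ric}. Consider the region
\[
\mathcal D=\{|y-y_0|\le\ell,\ \ t_0-\ell^2\le t\le t_0,\ \ \sigma\le\ell\}.
\]
On $\mathcal D$ we have $\sigma^2\ge\lambda/2$, so \eqref{eq:ric} gives $|\R|\preceq\lambda^{0.4}\sigma^{-1}$ and $|\Ric|^2\preceq\lambda^{0.3}\sigma^{-1}$. Hence
\[
|\R|\le\mu\sigma^{-1},\qquad|\Ric|^2\le\mu\sigma^{-1}\qquad\text{on }\mathcal D .
\]

Let $\mathcal H=D_t-W-\Delta_g$, so that $\mathcal H\R=2|\Ric|^2$. By \eqref{eq:sigma}, \eqref{eq:slow} and \eqref{eq:W}, on $\mathcal D$,
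\[
\mathcal H\sigma^{-1}\ge0,\qquad\mathcal H(-\sigma)\ge2\sigma^{-1}.
\]
Put $b=\ell^{-2}\big((y-y_0)^2+t_0-t\big)$. Then $|\mathcal Hb|\lesssim\ell^{-2}$ and
\[
|g(\nabla b,\nabla\sigma^{-1})|\lesssim\ell^{-1}\big(\ell^{-1}\sigma^{-1}+|h|\sigma^{-2}\big)\lesssim\ell^{-2}\sigma^{-1}.
\]
So $\mathcal H(b\sigma^{-1})\ge-C_1\ell^{-2}\sigma^{-1}$ for a constant $C_1\ge0$. Define
\[
u=\mu\Big(b\sigma^{-1}+(C_1+1)\ell^{-2}(2\ell-\sigma)\Big).
\]
Then $\mathcal Hu\ge2\mu\sigma^{-1}\ge|\mathcal H\R|$. On the parabolic boundary of $\mathcal D$ either $b\ge1$ or $\sigma=\ell$, and in both cases $u\ge\mu\sigma^{-1}\ge|\R|$. By the maximum principle, $|\R|\le u$ on $\mathcal D$. At $y=y_0$ and $t=t_0$ we have $b=0$, so $|\R|\lesssim\mu/\ell$. This proves the claim for small $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $n=5$. Put $T_0=T/4$, and let $\Phi_t$ be the flow of $\theta_tZ-W$ on $N$ with $\Phi_{-T_0}=\mathrm{id}$. It exists for all $t\in[-T_0,0)$, since the vector field has at most linear growth. We have $Zy=0$, so \eqref{eq:W} shows that $\Phi_t$ changes $y$ by at most $\frac1{10}$. Hence
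\[
\{|y|<1.4\}\subset\Phi_t(U)\subset\{|y|<1.6\},
\]
and $g(t)=\Phi_t^*g$ is a smooth Ricci flow on $U$. The maps $\Phi_t$ are $SU(2)$-equivariant. They therefore preserve $\{r=0\}$, which is the union of the two-dimensional orbits.

Take $x_0\in\Sigma$ with $y=0$. Since $|\nabla y|_g\le1+o(1)$ and the fibers are complete, the ball of radius $\frac{11}{10}$ about $x_0$ is relatively compact in $U$. In what follows we work with $g$ on $\Phi_t(U)$.

\emph{Part $(a)$.} The scalar curvature bound is Proposition \ref{prop:scalar}. The metric $g$ is uniformly equivalent to $\bg$. The latter is uniformly equivalent to a Euclidean metric on each ball whose radius is a small fixed multiple of $\sigma$, in the coordinates of Section \ref{sec:model}. This gives the volume bound when $\varrho$ is at most such a multiple of $\sigma(x)$. Otherwise, move radially outward from $x$ by distance $\varrho/2$. We reach a point where $\sigma\gtrsim\varrho$, and we apply the first case there.

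\emph{Part $(b)$.} On $\{r\ge\lambda^{1/10}\}$, the metric $g$ differs by $o(1)$ from the flat metric in inertial coordinates. The fibers of the remaining tube have diameter $o(1)$. The map
\[
(y,\hat x)\longmapsto\big(y,\ (r-\lambda^{1/10})_+\,\hat x/r\big)\in\RR\times\RR^4/\{\pm1\}
\]
is $(1+o(1))$-Lipschitz. Conversely, every geodesic of the flat orbifold can be approximated by a path that avoids the tube. So this map is an $o(1)$-Gromov--Hausdorff approximation on bounded sets. It sends $\Phi_t(x_0)$ to the singular line, which proves $(b)$.

\emph{Parts $(c)$ and $(d)$.} By \eqref{eq:curv} and \eqref{eq:hbound},
\begin{equation}\label{eq:final}
|\Rm(g)-\Rm(e_\rho)|\preceq\lambda\,\sigma^{-1}s^{-2}.
\end{equation}
Where $\sigma\le2\sqrt\rho$, the right side is $\preceq\lambda^{-1/2}=o(\rho^{-1})$. There $|\Rm(g)|$ is comparable to $\rho^{-1}$, by \eqref{eq:EHcurv}. Since $\lambda/2\le\rho\le\lambda^{1-\nu}$, this proves $(c)$. It also shows that $\int_{B_t}|\Rm|^p\gtrsim\lambda^{(1-\nu)(2-p)}\to\infty$ for $p>2$.

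On bounded sets, the square of the $L^2$ norm of the right side of \eqref{eq:final} is $\preceq\lambda$. By \eqref{eq:EHcurv}, each fiber contributes $48\pi^2$ to the integral of $|\Rm(e_\rho)|^2$, and this contribution concentrates at $r=0$. By $(b)$, the ball $B_t$ meets the axis in an interval whose length tends to $2$. Hence $\int_{B_t}|\Rm|^2\to96\pi^2=48\pi^2\omega_1$.

For $n>5$, take the product with flat $\RR^{n-5}$. Parts $(a)$ to $(c)$ and the divergence for $p>2$ persist. The measures $|\Rm|^2\,d\Vol$ converge to $48\pi^2$ times Lebesgue measure on $\RR^{n-4}\times\{0\}$, which gives the limit in $(d)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ap} A. Appleton, \emph{Eguchi--Hanson singularities in $U(2)$-invariant Ricci flow}, Peking Math. J. 6 (2023).

\bibitem{B18} R. Bamler, \emph{Convergence of Ricci flows with bounded scalar curvature}, Ann. of Math. 188 (2018).

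\bibitem{BZ} R. Bamler and Q. S. Zhang, \emph{Heat kernel and curvature bounds in Ricci flows with bounded scalar curvature}, Adv. Math. 319 (2017).

\bibitem{Biq} O. Biquard, \emph{D\'esingularisation de m\'etriques d'Einstein I}, Invent. Math. 192 (2013).

\bibitem{BK} S. Brendle and N. Kapouleas, \emph{Gluing Eguchi--Hanson metrics and a question of Page}, Comm. Pure Appl. Math. 70 (2017); arXiv:1405.0056.

\bibitem{BD} R. Buzano and G. Di Matteo, \emph{A local singularity analysis for the Ricci flow and its applications to Ricci flows with bounded scalar curvature}, Calc. Var. Partial Differential Equations 61 (2022); Part II, arXiv:2606.12379.

\bibitem{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015).

\bibitem{CDM} C. Cort\'azar, M. del Pino and M. Musso, \emph{Green's function and infinite-time bubbling in the critical nonlinear heat equation}, J. Eur. Math. Soc. 22 (2020).

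\bibitem{DO} A. Deruelle and T. Ozuch, \emph{Orbifold singularity formation along ancient and immortal Ricci flows}, preprint, 2024.

\bibitem{FZ} E. Fern\'andez-Cara and E. Zuazua, \emph{The cost of approximate controllability for heat equations: the linear case}, Adv. Differential Equations 5 (2000).

\bibitem{HZ} X. Huang and W. Zhang, \emph{$L^2$ curvature bounds on Ricci flows with bounded scalar curvature up to dimension 7}, arXiv:2610.10575.

\bibitem{JN} W. Jiang and A. Naber, \emph{$L^2$ curvature bounds on manifolds with bounded Ricci curvature}, Ann. of Math. 193 (2021).

\bibitem{Jo} B. F. Jones, Jr., \emph{A fundamental solution for the heat equation which is supported in a strip}, J. Math. Anal. Appl. 60 (1977).

\bibitem{JK} D. Joyce and S. Karigiannis, \emph{A new construction of compact torsion-free $G_2$-manifolds by gluing families of Eguchi--Hanson spaces}, J. Differential Geom. 117 (2021).

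\bibitem{O1} OpenAI, \emph{A closed Ricci flow with bounded scalar curvature and finite-time curvature blowup}, preprint, 2026, github.com/openai/math.

\bibitem{O2} OpenAI, \emph{Bounded scalar curvature and smooth extension of four-dimensional Ricci flow}, preprint, 2026, github.com/openai/math.

\bibitem{Si} M. Simon, \emph{Some integral curvature estimates for the Ricci flow in four dimensions}, Comm. Anal. Geom. 28 (2020).

\bibitem{St} M. Stolarski, \emph{Curvature blow-up in doubly-warped product metrics evolving by Ricci flow}, Mem. Amer. Math. Soc. 295 (2024).

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Degenerations of $\mathbf C^n$ and Calabi--Yau metrics}, Duke Math. J. 168 (2019).

\bibitem{Ty} A. Tychonoff, \emph{Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur}, Mat. Sb. 42 (1935).

\end{thebibliography}

\end{document}
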